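\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title[Cyclic codes are good up to a vanishing dimension]{Cyclic codes are asymptotically good up to a vanishing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether cyclic codes over a fixed finite field are asymptotically good. We prove that they are, once subcodes of dimension $o(n)$ are disregarded. For every rate below $1$ we give explicit cyclic codes of length $n\to\infty$ in which every subcode of dimension at least $n/\log n$ has support of size linear in $n$. This holds in all characteristics with at most two exceptions, and without exception under the generalized Riemann hypothesis. A weaker bound holds unconditionally over every finite field.
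\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\F_q$ be a finite field of characteristic $p$ and let $C$ be an $[n,k]$ code over $\F$. For a set $T$ of coordinates, let $C(T)$ be the space of codewords which vanish outside $T$. The {\it generalized Hamming weights} of $C$ are the numbers
$$d_r(C):=\min\{\#T \mid \dim C(T)\geq r\},\qquad 1\leq r\leq k$$
(see \cite{Wei}). Thus $d_r(C)$ is the smallest size of the support of an $r$-dimensional subcode, and $d_1(C)$ is the minimum distance. A sequence of codes with $n\to\infty$ is {\it asymptotically good} if $k/n$ and $d_1(C)/n$ stay away from $0$.\\

The question whether cyclic codes are asymptotically good goes back to Assmus, Mattson and Turyn \cite{AMT}. For ideals in non-commutative group algebras the answer is positive, by Bazzi and Mitter \cite{BM} over $\F_2$ and by Borello and Willems \cite{BW} in every characteristic. Their proofs choose minimal left ideals at random inside matrix algebras, and a cyclic group offers no such choice. Most results on cyclic codes are negative. They exclude lengths composed of finitely many primes \cite{Berman}, primitive BCH codes \cite{LW}, affine-invariant codes \cite{Kasami} and codes with sparse parity checks \cite{BSS}; see also \cite{EKL}. On the positive side, Berlekamp and Justesen \cite{BJ} reached constant rate and distance of order $n/\sqrt{\log n}$, under a hypothesis of Artin type.

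The higher weights have been computed for many special cyclic codes (see for instance \cite{GV, XLG}), but little is known at constant rate. Since any $k$ consecutive coordinates form an information set, a cyclic code satisfies $d_r(C)\geq rn/k$. This is linear in $n$ only if $r$ is, and transitivity alone gives nothing better. Indeed, for binary Reed--Muller codes of rate tending to $R$ and an affine subspace $T$ of fixed codimension, one has $\dim C(T)=(R+o(1))\#T$. We know of no earlier sequence of cyclic codes of constant rate for which $d_r(C)$ was shown to be linear in $n$ for some $r=o(n)$. Our main result provides one.\\

\noindent
{\bf Theorem.} {\it Let $0<R<1$.
\begin{itemize}
\item[a)] Suppose that $p$ is a primitive root modulo infinitely many primes. Then there is a sequence of cyclic codes over $\F$, of length $n\to\infty$ and rate at least $R$, with the following property. For every $\kappa>0$ there is $\delta>0$ such that all codes $C$ of the sequence satisfy
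$$d_r(C)\geq \delta n\quad\text{ for all } r\geq \frac{n}{(\log n)^{\kappa}}.$$
\item[b)] For every $\F$ there are $c>0$ and a sequence of cyclic codes over $\F$, of length $n\to\infty$ and rate at least $R$, such that
$$d_r(C)\geq \frac{cn}{\log (2n/r)}\quad\text{ for all } 1\leq r\leq \dim C.$$
\end{itemize}}

\medskip

By a theorem of Heath-Brown \cite{HB}, the hypothesis in a) fails for at most two primes $p$. In particular, a) holds over at least one of $\F_2$, $\F_3$ and $\F_5$. By Hooley \cite{Hooley}, the hypothesis holds for all $p$ under the generalized Riemann hypothesis.

Generalized weights measure list decoding from erasures \cite{Gur}. Part a) says that cyclic codes of any rate can be list decoded from a constant fraction of worst-case erasures, with lists of size $q^{o(n)}$. The problem of \cite{AMT} asks for lists of size one. We do not settle it, and for $r=1$ the Theorem gives only the order $n/\log n$ of BCH codes.\\

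The codes are defined by an explicit set of zeros. They are concatenated codes in the spirit of \cite{BJ}, with an inner cyclic code of length $a$ comparable to $\log n$. The inner code has constant minimum distance, so the usual bound for concatenation is of no use. Instead we show that a {\it worst-case} erasure pattern for the long code is no harder than {\it independent random} erasures for certain cyclic codes of length $a$. The reason is that the Galois conjugates of one set of zeros depend on different $q$-ary digits of the exponent, so that they can be translated independently of each other. This reduction is the new ingredient. The random erasures are then handled by the sharp threshold theorem of Friedgut and Kalai \cite{FK}, in the way Kudekar et al.\ \cite{KKMPSU} used it for doubly transitive codes. In our setting double transitivity comes from the Frobenius map, and this is where primitive roots are needed.

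\section{The structure of the code $C_{a,s}$} \label{structure}

Let $a\geq 2$ be an integer prime to $q$ and let $m$ be the order of $q$ modulo $a$. We write $\Z_a$ for the integers modulo $a$ and $X$ for its group of units. Put $I:=\varphi(a)/m$ and choose integers $\rho_0,\ldots,\rho_{I-1}$ which represent the cosets of $\langle q\rangle$ in $X$. Furthermore, let $s$ be a positive integer such that
$$s\leq m\quad\text{ and }\quad Q:=q^s\geq 5.$$
We set
$$N:=3s\varphi(a),\qquad n:=q^N-1,\qquad b:=n/a,\qquad \Delta:=\lceil 4b/Q\rceil.$$
Since $m$ divides $N$ and $a$ divides $q^m-1$, the number $b$ is an integer and
\begin{equation}\label{eq:b}
b\geq \frac{q^N-1}{q^m-1}\geq q^{N-m}\geq q^{2s\varphi(a)}.
\end{equation}

Let $\K:=\F_{q^N}$ and let $G:=\K^\times$, a cyclic group of order $n$. We regard the elements of $\F G\subseteq \K G$ as functions on $G$, and for $\xi\in\Z_n$ we put
$$\hat c(\xi):=\sum_{t\in G}c(t)\,t^{\xi}.$$
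Let $Z\subseteq\Z_n$ consist of all $\xi$ which are not prime to $a$, together with the elements
$$q^e(\rho_i+aj),\qquad 0\leq e<N,\quad 0\leq i<I,\quad 0\leq j<\Delta.$$
The set $Z$ is closed under multiplication by $q$. Hence
$$C_{a,s}:=\{c\in\F G\mid \hat c(\xi)=0\text{ for all }\xi\in Z\}$$
is a cyclic code of length $n$ and dimension $n-\#Z$.

\begin{lem}\label{rate}
The rate of $C_{a,s}$ is at least $\varphi(a)/a-15sI/Q$.
\end{lem}

\begin{proof}
Exactly $n(1-\varphi(a)/a)$ elements of $\Z_n$ are not prime to $a$. By \eqref{eq:b} we have $b\geq Q$, so that $\Delta\leq 5b/Q$. Thus $Z$ has at most $NI\Delta\leq 15sI\varphi(a)b/Q\leq 15sIn/Q$ further elements.
\end{proof}

We now attach to every $\chi\in X$ its own block of $s$ digits.

\begin{lem}\label{digits}
There are integers $\nu(\chi)\geq 0$, for $\chi\in X$, with the following properties.
\begin{itemize}
\item[a)] $q^{\nu(\chi)}\chi\equiv\rho_i \bmod a$ for some $i$.
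\item[b)] $|\nu(\chi)-\nu(\chi')|\geq s$ whenever $\chi\neq\chi'$.
\item[c)] $q^{\nu(\chi)}Q\leq b$.
\end{itemize}
\end{lem}

\begin{proof}
Every $\chi\in X$ determines a unique pair $(i,l)$ with $0\leq i<I$, $0\leq l<m$ and $q^l\chi\equiv\rho_i\bmod a$, and the pair determines $\chi$. Let $\bar l\in\{0,\ldots,s-1\}$ be the remainder of $l$ modulo $s$ and put
$$\nu(\chi):=l+2m(si+\bar l).$$
a) This holds since $q^m\equiv 1\bmod a$.\\
b) If $\chi$ and $\chi'$ have the same value of $si+\bar l$, then $i=i'$ and $l-l'$ is a non-zero multiple of $s$. Otherwise $|\nu(\chi)-\nu(\chi')|\geq 2m-(m-1)>s$.\\
c) We have $\nu(\chi)+s\leq (m-1)+2m(sI-1)+m<2s\varphi(a)$. Now apply \eqref{eq:b}.
\end{proof}

For $\chi\in X$ and $y\in\Z_b$, let $x_\chi(y)\in[0,1)$ be the fractional part of $q^{\nu(\chi)}y/b$. For each $\chi$, the sets
$$Y_\chi(j):=\left\{y\in\Z_b \ \Big|\ \frac jQ\leq x_\chi(y)<\frac{j+1}Q\right\},\qquad 0\leq j<Q,$$
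form a partition of $\Z_b$. The next lemma shows that a single translation of $\Z_b$ controls all these partitions at once.

\begin{lem}\label{shift}
Let $j_\chi\in\{0,\ldots,Q-1\}$ be given for every $\chi\in X$. Then there is $h\in\Z_b$ such that
$$x_\chi(y-h)<3/Q\quad\text{ for all }\chi\in X\text{ and all }y\in Y_\chi(j_\chi).$$
\end{lem}

\begin{proof}
Choose $j'_\chi\in\{0,\ldots,Q-1\}$ with $j'_\chi\equiv j_\chi-2\bmod Q$ and put
$$\omega:=\sum_{\chi\in X}\frac{j'_\chi}{q^{\nu(\chi)}Q},\qquad h:=\lceil b\omega\rceil.$$
Fix $\chi$ and multiply $\omega$ by $q^{\nu(\chi)}$. By Lemma \ref{digits} b), the terms with $\nu(\chi')<\nu(\chi)$ become integers, and the terms with $\nu(\chi')>\nu(\chi)$ add up to less than $\sum_{l\geq1}(Q-1)Q^{-l-1}=1/Q$. Moreover $0\leq q^{\nu(\chi)}(h/b-\omega)<1/Q$, by Lemma \ref{digits} c). Thus, modulo $1$,
$$q^{\nu(\chi)}\frac hb\in\left[\frac{j'_\chi}Q,\frac{j'_\chi+2}Q\right),\qquad\text{while}\qquad q^{\nu(\chi)}\frac yb\in\left[\frac{j'_\chi+2}Q,\frac{j'_\chi+3}Q\right)$$
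for $y\in Y_\chi(j_\chi)$. The difference lies in $(0,3/Q)$.
\end{proof}

Next we describe the subcodes $C_{a,s}(T)$. Let $H$ and $B$ be the subgroups of $G$ of order $a$ and $b$. The map $t\mapsto t^a$ sends $G$ onto $B$ and has kernel $H$. For every $z\in B$ we fix $t_z\in G$ with $t_z^a=z$. A subset $T\subseteq G$ then splits into the {\it columns}
$$T_z:=\{x\in H\mid t_zx\in T\},\qquad z\in B.$$
For $D\subseteq H$ and $S\subseteq\Z_a$ we put
$$W(D):=\Big\{\Big(\sum_{x\in D}c_x\,x^{\chi}\Big)_{\chi\in\Z_a}\ \Big|\ c_x\in\K\Big\},$$
$$W(D,S):=\{w\in W(D)\mid w_\chi=0\text{ for all }\chi\notin S\}.$$
Thus $W(D)$ is a cyclic code over $\K$ of length $a$ and dimension $\#D$. We view $W(D,X)$ as a subspace of $\K^X$.

If $\Lambda\subseteq B$, an element $g=(g_\chi(z))$ of $\K^{X\times\Lambda}$ has columns $g(z)\in\K^X$ and rows $g_\chi\in\K^\Lambda$. For $f\in\K^\Lambda$ and $y\in\Z_b$ we write
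$$\tilde f(y):=\sum_{z\in\Lambda}f(z)z^y.$$

\begin{thm}\label{embedding}
Let $T\subseteq G$, let $U\subseteq B$ with $\#U\leq b/Q$, and put $\Lambda:=B\setminus U$. Then there are invertible diagonal maps $\Gamma_z$ of $\K^X$, for $z\in\Lambda$, such that
$$\dim_\F C_{a,s}(T)\leq\dim_\K V,$$
where $V$ is the space of all $g\in\K^{X\times\Lambda}$ which satisfy
\begin{itemize}
\item[(i)] $g(z)\in \Gamma_zW(T_z,X)$ for all $z\in\Lambda$,
\item[(ii)] $\tilde g_\chi(y)=0$ for all $\chi\in X$ and $y\in\Z_b$ with $x_\chi(y)<3/Q$.
\end{itemize}
\end{thm}

\begin{proof}
The $\K$-span of $C_{a,s}(T)$ has dimension $\dim_\F C_{a,s}(T)$. Let $c$ be an element of this span and put
$$w_\chi(z):=\sum_{x\in H}c(t_zx)\,x^\chi,\qquad \chi\in\Z_a,\ z\in B.$$
The linear map $c\mapsto w$ is injective, and $w(z)\in W(T_z)$ for all $z$. For every integer $\xi$ we have
\begin{equation}\label{eq:split}
\hat c(\xi)=\sum_{z\in B}t_z^{\xi}\,w_{\xi \bmod a}(z).
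\end{equation}

First let $\chi\notin X$, and represent it by an integer. All the elements $\chi+aj$ lie in $Z$, so that $\sum_z t_z^\chi w_\chi(z)z^j=0$ for all $j$. Hence $w_\chi=0$. This shows that $w(z)\in W(T_z,X)$.

Now let $\chi\in X$ and put $u:=q^{N-\nu(\chi)}$, the inverse of $q^{\nu(\chi)}$ modulo $n$. By Lemma \ref{digits} a), one of the representatives $\rho=\rho_i$ satisfies $u\rho\equiv\chi\bmod a$. Since $u(\rho+aj)\in Z$ for $0\leq j<\Delta$, equation \eqref{eq:split} gives
\begin{equation}\label{eq:checks}
\sum_{z\in B}t_z^{u\rho}\,w_\chi(z)\,P(z^u)=0\quad\text{ for all polynomials $P$ with }\deg P<\Delta.
\end{equation}
The elements $z^u$, for $z\in B$, are pairwise distinct. Let $P_\chi$ be the monic polynomial of degree $\#U$ whose roots are the $z^u$ with $z\in U$, and put
$$g_\chi(z):=t_z^{u\rho}\,P_\chi(z^u)\,w_\chi(z),\qquad z\in\Lambda.$$
The factors $t_z^{u\rho}P_\chi(z^u)$ are non-zero and do not depend on $c$. Taking them as the diagonal entries of $\Gamma_z$, we get (i).

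If we apply \eqref{eq:checks} to the product of $P_\chi$ with the $j$-th power of the variable, we obtain $\tilde g_\chi(uj)=0$ for $0\leq j<\Delta-\#U$. Every $y\in\Z_b$ can be written as $y=uj$ with $j=b\,x_\chi(y)$. Since $\Delta-\#U\geq 3b/Q$, condition (ii) follows.

Finally, suppose that $g=0$. Then every $w_\chi$ with $\chi\in X$ is supported on $U$. As $\#U\leq\Delta$, equation \eqref{eq:checks} forces $w_\chi=0$, and so $c=0$. Thus $c\mapsto g$ is an injective linear map into $V$.
\end{proof}

\section{Asymptotically good generalized weights} \label{asymp}

We keep the notation of Section \ref{structure} and put $\lambda:=1/Q$. All dimensions of $\K$-spaces are taken over $\K$. A {\it $t$-random} subset of a finite set contains each element independently with probability $t$. For $D\subseteq H$ we define
$$e(D):=\E\dim W(D,S),$$
where $S$ is a $(1-\lambda)$-random subset of $\Z_a$. We first estimate $e(D)$, and then we bound $\dim C_{a,s}(T)$ in terms of the numbers $e(T_z)$.

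\begin{lem}\label{forms}
Suppose that a finite family of linear forms spans the dual of a space $V_0$. Take a random subfamily which contains each member with probability $\lambda$, not necessarily independently. Then its common kernel has expected dimension at most $(1-\lambda)\dim V_0$.
\end{lem}

\begin{proof}
Fix a basis of the dual inside the family. The dimension of the common kernel is at most the number of basis elements which are not selected.
\end{proof}

\begin{lem}\label{windows}
If $D\neq\emptyset$, then $e(D)\leq \#D\cdot(1-\lambda)^{\lfloor a/\#D\rfloor}$.
\end{lem}

\begin{proof}
By Vandermonde's determinant, any $\#D$ consecutive coordinates span the dual of $W(D)$, hence the dual of each of its subspaces. Choose $\lfloor a/\#D\rfloor$ disjoint intervals of this length in $\Z_a$. We reveal $S$ on one interval after the other, and each time we impose the equations $w_\chi=0$ for the new coordinates $\chi\notin S$. By Lemma \ref{forms}, each step multiplies the expected dimension by at most $1-\lambda$.
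\end{proof}

For a much better estimate we need the following result. If $\Omega$ is a family of subsets of a finite set, we denote by $\mu_t(\Omega)$ the probability that a $t$-random subset belongs to $\Omega$.

\begin{lem}[Friedgut and Kalai {\cite[Theorem 2.1]{FK}}]\label{FK}
There is an absolute constant $c_0>0$ with the following property. Let $\Omega$ be an increasing family of subsets of a set with $M\geq2$ elements, which is invariant under a transitive permutation group. If $0<\eta<1/2$ and $\mu_t(\Omega)>\eta$, then $\mu_{t'}(\Omega)>1-\eta$ for
$$t'=t+c_0\frac{\log(1/(2\eta))}{\log M},$$
provided that $t'\leq 1$.
\end{lem}

\begin{lem}\label{prime}
Suppose that $a$ is a prime and that $p$ is a primitive root modulo $a$. Let $L\geq2$ be an integer and put $v:=\lfloor\lambda2^L/3\rfloor$. If $\#D\leq 2^{-L-2}a$, then
$$e(D)\leq a^{1-v/(2c_0L)}.$$
\end{lem}

\begin{proof}
We say that $E\subseteq\Z_a$ {\it determines} $\chi$ if every word of $W(D)$ which vanishes on $E$ also vanishes at $\chi$. Equivalently, the coordinate $\chi$ lies in the span of the coordinates in $E$, as a linear form on $W(D)$.

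Replacing $c_x$ by $c_xx^\beta$ in the definition of $W(D)$ shifts the coordinates by $\beta$. Replacing $c_x$ by $c_x^p$ turns $w$ into the word $w'$ with $w'_{p\chi}=w_\chi^p$. Both maps are bijections of $W(D)$. Since $p$ generates $X$, the relation ``$E$ determines $\chi$'' is therefore invariant under all affine permutations of $\Z_a$.

Let $\gamma(t)$ be the probability that a $t$-random subset of $\Z_a\setminus\{0\}$ does not determine $0$. This is a non-increasing function of $t$, and it does not change if we replace $0$ by any other coordinate. The dimension of $W(D,S)$ is at most the number of coordinates which are not determined by $\Z_a\setminus S$. Hence
\begin{equation}\label{eq:egamma}
e(D)\leq a\,\gamma(\lambda).
\end{equation}

Let $E$ be a $t$-random subset of $\Z_a$. The elements $\chi\in E$ which are not determined by $E\setminus\{\chi\}$ give linearly independent forms, so there are at most $\#D$ of them. Their expected number is $at\gamma(t)$. Thus $\gamma(2^{-L})\leq 1/4$.

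Next we consider the set $X\times\{1,\ldots,L\}$, which has $M=L(a-1)\geq a$ elements. Let $\Omega$ be the family of its subsets $E'$ for which
$$\{\chi\in X\mid \{\chi\}\times\{1,\ldots,L\}\subseteq E'\}$$
determines $0$. This family is increasing and invariant under the transitive group $X\times{\rm Sym}(L)$, and $\mu_t(\Omega)=1-\gamma(t^L)$. In particular $\mu_{1/2}(\Omega)\geq3/4$. We apply Lemma \ref{FK} with $t=1/2$ and $\eta=\frac12M^{-1/(2c_0L)}$. Then $t'=\frac12(1+\frac1L)$ and $(t')^L\leq 3\cdot2^{-L}$, so that
$$\gamma(3\cdot2^{-L})\leq\eta\leq a^{-1/(2c_0L)}.$$

Finally, the union of $v$ independent $(3\cdot 2^{-L})$-random sets is a $t$-random set with $t\leq 3v2^{-L}\leq\lambda$. It determines $0$ as soon as one of the $v$ sets does. It follows that $\gamma(\lambda)\leq a^{-v/(2c_0L)}$, and \eqref{eq:egamma} gives the assertion.
\end{proof}

The following lemma compares independent random conditions on the rows of a matrix with the erasure of whole rows.

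\begin{lem}\label{replace}
Let $\Lambda$ be a finite set and let $W_z$ be a subspace of $\K^X$ for each $z\in\Lambda$. Let $M_\chi$, for $\chi\in X$, be independent random subspaces of $\K^\Lambda$ such that
$$\E\dim(M_\chi\cap V_0)\leq(1-\lambda)\dim V_0$$
for every subspace $V_0$ of $\K^\Lambda$. Then the space
$$V(M):=\{g\in\K^{X\times\Lambda}\mid g(z)\in W_z\text{ and }g_\chi\in M_\chi\text{ for all }z\text{ and }\chi\}$$
satisfies
$$\E\dim V(M)\leq\sum_{z\in\Lambda}\E\dim(W_z\cap\K^S),$$
where $S$ is a $(1-\lambda)$-random subset of $X$.
\end{lem}

\begin{proof}
Fix $\chi$ and condition on all $M_{\chi'}$ with $\chi'\neq\chi$. Let $V_1$ be the space defined like $V(M)$, but without the condition on the row $g_\chi$. Let $V_0$ be the image and $V_2$ the kernel of the map $g\mapsto g_\chi$ on $V_1$. Then
$$\dim V(M)=\dim V_2+\dim(M_\chi\cap V_0),$$
and the expectation over $M_\chi$ is at most $\dim V_2+(1-\lambda)\dim V_0$. This bound is attained if $M_\chi$ equals $\K^\Lambda$ with probability $1-\lambda$ and $0$ with probability $\lambda$. So we may replace $M_\chi$ by an independent random subspace of this special form without decreasing $\E\dim V(M)$.

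We do this for one $\chi$ after the other. At the end, the set $S$ of all $\chi$ with $M_\chi=\K^\Lambda$ is $(1-\lambda)$-random, and $V(M)=\bigoplus_{z\in\Lambda}(W_z\cap\K^S)$.
\end{proof}

\begin{thm}\label{main}
Let $\theta>0$ and let $T$ be any subset of $G$ with $\#T\leq\theta n$.
\begin{itemize}
\item[a)] If $a$ is a prime, $p$ is a primitive root modulo $a$ and $\theta\leq\lambda^2/48$, then
$$\dim C_{a,s}(T)\leq n\cdot a^{-\lambda^2/(96c_0\theta\log_2(1/\theta))}.$$
\item[b)] For arbitrary $a$, if $\theta\leq\lambda/2$, then
$$\dim C_{a,s}(T)\leq\theta n\cdot\exp\left(-\frac{\lambda^2}{2\theta}\right).$$
\end{itemize}
\end{thm}

\begin{proof}
Let $U$ be the set of all $z\in B$ with $\#T_z>\theta a/\lambda$, and let $\Lambda:=B\setminus U$. Since $\sum_z\#T_z\leq\theta ab$, we have $\#U\leq\lambda b$. So Theorem \ref{embedding} applies. Let $V$ be the space defined there and put $W_z:=\Gamma_zW(T_z,X)$.

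Choose $j_\chi\in\{0,\ldots,Q-1\}$ uniformly and independently for all $\chi\in X$, and put
$$M_\chi:=\{f\in\K^\Lambda\mid\tilde f(y)=0\text{ for all }y\in Y_\chi(j_\chi)\}.$$
We claim that
\begin{equation}\label{eq:every}
\dim V\leq\dim V(M)\quad\text{ for every choice of the }j_\chi.
\end{equation}
Indeed, let $h$ be as in Lemma \ref{shift}. For $g\in V$ define $g'$ by $g'(z):=z^{-h}g(z)$. Each column is multiplied by a non-zero scalar, so that $g'(z)\in W_z$ and the map $g\mapsto g'$ is injective. For $y\in Y_\chi(j_\chi)$ we have $x_\chi(y-h)<3/Q$, hence
$$\tilde{g}'_\chi(y)=\tilde g_\chi(y-h)=0$$
by Theorem \ref{embedding} (ii). Thus $g'\in V(M)$, which proves \eqref{eq:every}.

The forms $f\mapsto\tilde f(y)$, for $y\in\Z_b$, span the dual of $\K^\Lambda$, and each $y$ lies in $Y_\chi(j_\chi)$ with probability $\lambda$. By Lemma \ref{forms}, the subspaces $M_\chi$ satisfy the hypothesis of Lemma \ref{replace}. Moreover $\dim(W_z\cap\K^S)=\dim W(T_z,S)$ for $S\subseteq X$, because $\Gamma_z$ is diagonal. Allowing $S$ to contain non-units as well can only increase the last dimension. Taking expectations in \eqref{eq:every}, we arrive at
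\begin{equation}\label{eq:reduction}
\dim C_{a,s}(T)\leq\sum_{z\in\Lambda}e(T_z),\qquad\text{where }\#T_z\leq\frac{\theta a}\lambda\text{ for all }z\in\Lambda.
\end{equation}
a) Put $L:=\lfloor\log_2(\lambda/(4\theta))\rfloor$. Then $2\leq L\leq\log_2(1/\theta)$ and $\theta/\lambda\leq2^{-L-2}$, so that Lemma \ref{prime} applies to every $T_z$ with $z\in\Lambda$. Furthermore
$$\frac{\lambda2^L}3>\frac{\lambda^2}{24\theta}\geq2,$$
hence $v\geq\lambda^2/(48\theta)$. The sum in \eqref{eq:reduction} has at most $b=n/a$ terms, and the assertion follows.\\
b) For $z\in\Lambda$ with $T_z\neq\emptyset$ we have $\lfloor a/\#T_z\rfloor\geq\lfloor\lambda/\theta\rfloor\geq\lambda/(2\theta)$. Lemma \ref{windows} yields $e(T_z)\leq\#T_z\cdot\exp(-\lambda^2/(2\theta))$, and it remains to sum over $z$.
\end{proof}

\begin{cor}\label{cor}
The Theorem of the Introduction holds, with codes of the form $C_{a,s}$ for a fixed $s$.
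\end{cor}

\begin{proof}
a) Write $q=p^f$ and let $a$ run through the primes modulo which $p$ is a primitive root. Then $I=\gcd(f,a-1)\leq f$ and $m\to\infty$. Fix $s$ with $15sf/q^s\leq(1-R)/2$. We keep only those $a$ which are so large that
$$m\geq s,\qquad \frac1a\leq\frac{1-R}2,\qquad a\geq 3s\log q.$$
By Lemma \ref{rate}, the rate of $C_{a,s}$ is at least $R$. Moreover $\log n\leq 3sa\log q\leq a^2$.

Given $\kappa$, choose $0<\delta\leq\lambda^2/48$ such that $\lambda^2/(96c_0\delta\log_2(1/\delta))>2\kappa$. This choice does not depend on $a$. By Theorem \ref{main} a), every set $T$ with $\#T\leq\delta n$ satisfies
$$\dim C_{a,s}(T)<n\,a^{-2\kappa}\leq\frac n{(\log n)^\kappa}.$$
Thus $d_r(C_{a,s})>\delta n$ for all $r\geq n/(\log n)^\kappa$.\\
b) Fix an odd prime $\ell\neq p$ with $1/\ell\leq(1-R)/2$ and let $a=\ell^j$ with $j\to\infty$. If $m_1$ is the order of $q$ modulo $\ell$ and $\ell^{j_0}$ is the exact power of $\ell$ in $q^{m_1}-1$, then $m=m_1\ell^{j-j_0}$ for $j\geq j_0$. Hence $m\to\infty$ and $I\leq\ell^{j_0}$. Fix $s$ with $15s\ell^{j_0}/q^s\leq(1-R)/2$. For large $j$, the code $C_{a,s}$ is defined and has rate at least $R$, again by Lemma \ref{rate}.

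Let $T$ be a set of size $d_r(C_{a,s})=\theta n$ with $\dim C_{a,s}(T)\geq r$. By Theorem \ref{main} b), either $\theta>\lambda/2$ or $r\leq n\exp(-\lambda^2/(2\theta))$. Since $\lambda<\log2$, in both cases
$$\theta\geq\frac{\lambda^2}{2\log(2n/r)}.$$
So we may take $c=\lambda^2/2$.
\end{proof}

\begin{rmk}{\rm
Both sequences of Corollary \ref{cor} need trellises with $q^{\Omega(n)}$ states, in any order of the coordinates. For good codes this is a result of Lafourcade and Vardy \cite{LV}, and the same argument applies. Cut the coordinates into a bounded number of intervals $T_i$, each of relative size at most $\theta$. A codeword with zero state at every cut lies in $\bigoplus_iC(T_i)$. By Theorem \ref{main} b), this space has dimension at most $Rn/2$ if $\theta$ is a small enough constant. Hence the state space at one of the cuts has dimension linear in $n$.}
\end{rmk}

\begin{rmk}{\rm
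Theorem \ref{main} holds for every set $T$, but it does not limit the number of sets $T$ for which $C_{a,s}(T)\neq0$. We therefore do not claim that $C_{a,s}$, or one of its cyclic subcodes of constant rate, has linear minimum distance. To answer the question of \cite{AMT} along these lines, one would have to find a single cyclic subcode of constant rate which meets all the spaces $C_{a,s}(T)$ with $\#T\leq\delta n$ trivially. Under the hypothesis of Theorem \ref{main} a), each of these spaces has dimension at most $n/(\log n)^\kappa$.}
\end{rmk}

\end{document}
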